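# Existence and uniqueness of open-loop equilibria for time-inconsistent consumption–investment in incomplete markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamaguchi characterized open-loop equilibria of a consumption–investment problem with general discounting by a fully coupled quadratic forward–backward SDE (FBSDE). He proved that an equilibrium in a certain $L^p$ class is unique if it exists, and left the well-posedness of the FBSDE open. We prove that the FBSDE has exactly one proper solution, and that an equilibrium exists, for all utilities of reasonable asymptotic elasticity. The market may be incomplete and non-Markovian, the interest rate random, and the endowment unbounded. For bounded risk aversion we prove uniqueness of the equilibrium in a class larger than Hamaguchi's, with no $L^p$ hypothesis. The enlargement is necessary: even for exponential utility, an arbitrarily small random interest rate can leave his class without any equilibrium.

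## 1. The problem and previous results

### 1.1 The model

We use the model of [H]. Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Fix $1\le d_1\le d$. For $z\in\mathbb R^d$, put $z^{\mathcal H}=(z^1,\dots,z^{d_1},0,\dots,0)$ and $z^{\mathcal O}=z-z^{\mathcal H}$.

The interest rate $r$ and the market price of traded risk $\theta=\theta^{\mathcal H}$ are bounded and predictable. Put
$$S_t=W^{\mathcal H}_t+\int_0^t\theta_s\,ds,\qquad B_t=e^{\int_0^t r_s\,ds},\qquad D=1/B,\qquad N_t=\int_0^tD_s\,dS_s .$$

The investor has initial wealth $x\in\mathbb R$, a predictable income $e$ with $\int_0^T|e_t|dt<\infty$ a.s., and an $\mathcal F_T$-measurable terminal payment $\xi$. A *pair* is a predictable $(c,\pi)$ with $\pi=\pi^{\mathcal H}$ and $\int_0^T(|c_t|+|\pi_t|^2)dt<\infty$ a.s. Pairs that agree $dt\otimes\mathbb P$-a.e. are identified. The wealth of a pair solves
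$$dX_t=(r_tX_t+e_t-c_t)\,dt+\pi_t\cdot dS_t,\qquad X_0=x .$$
We write $C_t=c_t$ for $t<T$ and $C_T=X_T+\xi$.

The utilities $U_1\in C^2(\mathbb R)$ and $U_2\in C^3(\mathbb R)$ satisfy $U_i'>0>U_i''$, $U_i'(-\infty)=\infty$ and $U_i'(\infty)=0$. Put $I_i=(U_i')^{-1}$, and let $\gamma_i=-U_i''/U_i'$ be the risk aversion.

The discount functions $\lambda_1,\lambda_2$ are positive and continuous on $\{0\le t\le s\le T\}$, with $\lambda_i(t,t)=1$. Put $w(t)=\lambda_2(t,T)$. The reward at time $t$ is
$$\mathbb E_t\Big[\int_t^T\lambda_1(t,s)U_1(c_s)\,ds+w(t)U_2(C_T)\Big].$$
Let $\Pi_0$ be the set of pairs with $\mathbb E[\int_0^T|U_1(c_t)|dt+|U_2(C_T)|]<\infty$.

Let $\kappa$ and $\eta=\eta^{\mathcal H}$ be bounded and $\mathcal F_t$-measurable. Adding $(\kappa,\eta)$ to $(c,\pi)$ on $[t,t+\varepsilon)$ changes $X_T$ by
$$\zeta=B_T\Big(\eta\cdot(N_{t+\varepsilon}-N_t)-\kappa\int_t^{t+\varepsilon}D_s\,ds\Big).$$
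It changes the reward by $\varepsilon\Delta_t^\varepsilon$, where
$$\Delta_t^\varepsilon=\frac1\varepsilon\mathbb E_t\Big[\int_t^{t+\varepsilon}\!\lambda_1(t,s)\big(U_1(c_s+\kappa)-U_1(c_s)\big)ds+w(t)\big(U_2(C_T+\zeta)-U_2(C_T)\big)\Big].$$
The value $-\infty$ is allowed. A pair in $\Pi_0$ is an **equilibrium** if $\limsup_{\varepsilon\downarrow0}\Delta_t^\varepsilon\le0$ a.s. for all $t<T$ and all such $\kappa,\eta$. Since $\Delta^\varepsilon_t$ is defined only up to null sets, this is understood along every deterministic sequence $\varepsilon_n\downarrow0$.

Hamaguchi's FBSDE [H, (3.3)] is the following system, in which $P=X+Y$:
$$
\begin{aligned}
c&=I_1\big(wU_2'(P)\big),\qquad \pi=\theta/\gamma_2(P)-Z^{\mathcal H},\\
dX&=(rX+e-c+\pi\cdot\theta)\,dt+\pi\cdot dW,\qquad X_0=x,\\
dY&=\Big[\frac r{\gamma_2(P)}-\frac{U_2'''(P)}{2U_2''(P)}|\pi+Z|^2-(rX+e-c+\pi\cdot\theta)\Big]dt+Z\cdot dW,\qquad Y_T=\xi .
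\end{aligned}\tag{F}
$$
Here $X,Y$ are continuous and adapted, and $Z$ is predictable with $\int_0^T|Z_t|^2dt<\infty$ a.s. The associated time-consistent objective is
$$\mathcal R(c,\pi)=\mathbb E\Big[\int_0^T\frac{U_1(c_t)}{w(t)}\,dt+U_2(C_T)\Big].$$

### 1.2 What was known

Let $\Pi_2^p$ consist of the pairs in $\Pi_0$ that satisfy
$$\mathbb E\Big[\int_0^TU_1'(c_t)^pdt+U_2'(C_T)^p\Big]<\infty$$
and the further conditions (H2) of [H] on the second derivatives. These further conditions are automatic when $\gamma_1,\gamma_2$ are bounded [H, Lemma 2.6]. Let $\Pi_3^q$ consist of the pairs in $\Pi_0$ with $\int_0^T|c_t|dt$ and $(\int_0^T|\pi_t|^2dt)^{1/2}$ in $L^q$. Put
$$\Pi_{\rm H}=\bigcup_{p>1}\big(\Pi_2^p\cap\Pi_3^{p/(p-1)}\big).$$

Hamaguchi proved the following, extending the complete-market analysis of [ACKV].

* An equilibrium in $\Pi_2^p$, $p>1$, comes from a solution of (F) with $\sup_tU_2'(P_t)\in L^p$. Conversely, such a solution gives an equilibrium if its pair lies in $\Pi_0$ [H, Theorems 3.1 and 4.1].
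* A pair in $\Pi_2^p\cap\Pi_3^{p/(p-1)}$ is an equilibrium if and only if it maximizes $\mathcal R$ over $\Pi_3^{p/(p-1)}$. Hence this class contains at most one equilibrium [H, Theorem 5.3].
* An equilibrium exists if both utilities are exponential, $r\ge0$ is constant, and $e,\xi$ are bounded [H, Proposition 4.4].

Well-posedness of (F) in general is posed as an open problem in [H, Remark 4.5]. I know of no later solution.

Without consumption and interest, (F) is the system of Horst, Hu, Imkeller, Réveillac and Zhang [HHIRZ]; see also [ST, MT]. Fromm and Imkeller [FI] solved that system in incomplete markets. They assume Markovian Lipschitz data, a bounded terminal payment, and a class of utilities for which $\log(-U'')$ is concave and the risk aversion is bounded above and away from zero.

Convex duality gives optimizers for time-consistent problems, in particular for discounted terminal wealth on the real line [S1, S2, OŽ] and for nonnegative consumption [KŽ]. It does not provide the $L^p$ bounds that Hamaguchi's theorems require. Theorem 4 below shows that those bounds can be false.

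## 2. Results

Define the discounted gains, the total discounted endowment, and the minimal martingale density by
$$G_t=\int_0^tD_s\pi_s\cdot dS_s,\qquad \Gamma=x+\int_0^TD_te_t\,dt+D_T\xi,\qquad M^0=\mathcal E\Big(-\int\theta\cdot dW\Big).$$
If $U_2'(C_T)\in L^1$, the *marginal martingale* of the pair is
$$M_t=\mathbb E_t[B_TU_2'(C_T)].$$

**Definition.** A pair in $\Pi_0$ is

* **admissible** if $M^0G$ is a supermartingale;
* **regular** if $\mathbb E\big[U_2'(C_T)\exp(\delta\sup_t|W_t^{\mathcal H}|)\big]<\infty$ for some $\delta>0$;
* **transversal** if $U_2'(C_T)\in L^1$ and $MG^+$ is of class (D);
* **stationary** if $U_2'(C_T)\in L^1$, $MS$ is a local martingale, and $U_1'(c)=wDM$ a.e.

Let $\mathcal A$ be the set of admissible pairs, and $\Pi_*$ the set of admissible, regular and transversal pairs. A solution of (F) is **proper** if its pair lies in $\Pi_*$ and $BU_2'(X+Y)$ is a martingale.

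These classes contain Hamaguchi's:
$$\Pi_3^q\subset\mathcal A\quad(q>1),\qquad \Pi_{\rm H}\subset\Pi_* .\tag{2.1}$$
Indeed, on $\Pi_3^q$ the Burkholder–Davis–Gundy (BDG) inequality gives $\sup|G|\in L^q$. On $\Pi_2^p$, Doob's inequality gives $\sup M\in L^p$. The variables $\sup M^0$ and $\exp(\sup|W^{\mathcal H}|)$ have all moments. Hölder's inequality now gives (2.1).

Adding constants to the utilities changes nothing, so we may assume $U_i(0)>0$. Our existence hypotheses are reasonable asymptotic elasticity [S1] and an integrability condition on the endowment:
$$\liminf_{z\to-\infty}\frac{zU_i'(z)}{U_i(z)}>1,\qquad \limsup_{z\to\infty}\frac{zU_i'(z)}{U_i(z)}<1\qquad(i=1,2),\tag{AE}$$
$$\mathbb E\big|U_2(-k|\Gamma|)\big|<\infty\quad\text{for all }k>0.\tag{E}$$

Condition (AE) holds whenever $\inf\gamma_i>0$, and hence for the utilities of [FI]. It also holds for utilities with power tails, such as $U'(z)=(z+\sqrt{1+z^2})^{-a}$ with $a>0$. Condition (E) holds for every bounded $\Gamma$. For exponential utility it says that $\Gamma$ has all exponential moments.

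**Theorem 1 (existence and well-posedness).** *Assume (AE) and (E).*

1. *(F) has exactly one proper solution. Denote its pair by $(\hat c,\hat\pi)$.*
2. *This pair is an equilibrium, for every $\lambda_1$.*
3. *It is the unique maximizer of $\mathcal R$ over $\mathcal A$.*
4. *Every equilibrium in $\Pi_{\rm H}$ equals $(\hat c,\hat\pi)$.*

**Theorem 2 (characterization and uniqueness without $L^p$ hypotheses).** *Let $\gamma_1,\gamma_2$ be bounded above.*

1. *A pair in $\Pi_0$ is stationary if and only if it is a regular equilibrium. All the perturbations of such a pair described in §1.1 lie in $\Pi_0$.*
2. *If (AE) and (E) also hold, then $\Pi_*$ contains exactly one equilibrium. It is the unique maximizer of $\mathcal R$ over $\mathcal A$.*

The next two theorems address whether $\Pi_{\rm H}$ would have sufficed. Let $\mathbb E^0$ denote expectation under $M_T^0\,d\mathbb P$. Say that *bonds are replicable* if, for each $s$, the process $t\mapsto\mathbb E_t^0[D_s]$ is a constant plus a stochastic integral with respect to $S$. This holds if $r$ is deterministic. By martingale representation, it also holds if $r$ and $\theta$ are adapted to the filtration of $W^{\mathcal H}$, in particular if the market is complete.

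**Theorem 3.** *Suppose that $\gamma_1,\gamma_2$ are bounded above and away from zero, $\Gamma$ is bounded, and bonds are replicable. Then $(\hat c,\hat\pi)\in\Pi_2^p\cap\Pi_3^q$ for some $p>1$ and all $q>1$. Thus $\Pi_{\rm H}$ contains exactly one equilibrium.*

**Theorem 4.** *Let $T=2$, $d=2$, $d_1=1$, $\theta=0$, $e=\xi=0$ and $U_1'(z)=U_2'(z)=e^{-z}$. For any discount functions and any $\bar r>0$, there are $x\in\mathbb R$ and a predictable $r$ with $0\le r\le\bar r$ such that*
$$\mathbb E\big[U_2'(\hat X_T)^p\big]=\infty\quad\text{for every }p>1 .$$
*In this market $\Pi_*$ contains exactly one equilibrium and $\Pi_{\rm H}$ contains none.*

Section 8 shows that none of the three conditions defining $\Pi_*$ can be dropped. Hamaguchi's conditional theorems need no growth assumption, but Section 8 also shows that Theorem 1 fails without one. For unbounded risk aversion, we claim uniqueness only of the proper solution and of equilibria in $\Pi_{\rm H}$.

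**Sources of the methods.** The change of variables in Lemma 5 is from [HHIRZ, H], and Lemma 6 is Hamaguchi's verification argument with the $L^p$ hypothesis removed. Section 4 adapts the duality method of [KLSX, S1, S2, KS, OŽ] to real-valued consumption and a random numéraire. Lemma 10 is a nonlinear, localized version of the stochastic Lebesgue differentiation theorem of [HJZ], whose $L^p$ form for $p>1$ appears in [WLW]. The passage from an entropy bound to BMO in Section 6 is familiar from exponential hedging [DGRSSS]; see [KW] for utilities on the half-line.

Below, $K$ denotes a deterministic constant that may change from line to line. We repeatedly use that a local martingale bounded below by a martingale is a supermartingale.

## 3. Stationary pairs

Every strictly positive martingale satisfies $dM=M\nu\cdot dW$ for some predictable $\nu$. By the product rule, $MS$ is a local martingale if and only if $\nu^{\mathcal H}=-\theta$. In that case $S$ is a $d_1$-dimensional Brownian motion under $d\mathbb Q=(M_T/M_0)\,d\mathbb P$, and $MG$ is a local martingale for every pair.

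**Lemma 5.** *The map $(X,Y,Z)\mapsto(c,\pi)$ is a bijection from the solutions of (F) for which $(c,\pi)\in\Pi_0$ and $BU_2'(P)$ is a martingale onto the stationary pairs.*

*Proof.* For any solution of (F),
$$dP=\Big[\frac r{\gamma_2(P)}-\frac{U_2'''(P)}{2U_2''(P)}|\pi+Z|^2\Big]dt+(\pi+Z)\cdot dW.\tag{3.1}$$
By Itô's formula, $M=BU_2'(P)$ satisfies $dM=M\nu\cdot dW$ with $\nu=-\gamma_2(P)(\pi+Z)$. Thus $\nu^{\mathcal H}=-\theta$. If $M$ is a martingale, it is the marginal martingale, since $P_T=C_T$. So the pair is stationary.

Conversely, take a stationary pair with marginal martingale $M$, where $dM=M\nu\cdot dW$. By the above, the only candidate for a preimage is given by
$$P=I_2(DM),\qquad Y=P-X,\qquad Z=-\nu/\gamma_2(P)-\pi .$$
Itô's formula gives (3.1), and $Y_T=\xi$. Stationarity gives the formulas for $c$ and $\pi$ in (F). Subtracting the wealth equation from (3.1) gives the equation for $Y$. ∎

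**Lemma 6.** *Every stationary pair is a regular equilibrium.*

*Proof.* Under $\mathbb Q$, the variable $\sup|W^{\mathcal H}|\le\sup|S|+K$ has all exponential moments. So the pair is regular.

The process $N$ is a square-integrable $\mathbb Q$-martingale. Hence $U_2'(C_T)\zeta$ is integrable and
$$\mathbb E_t[U_2'(C_T)\zeta]=-\kappa\int_t^{t+\varepsilon}\mathbb E_t[D_sM_s]\,ds .$$
Concavity and $U_1'(c)=wDM$ now give
$$
\begin{aligned}
\Delta_t^\varepsilon&\le\frac\kappa\varepsilon\int_t^{t+\varepsilon}\big(\lambda_1(t,s)w(s)-w(t)\big)\mathbb E_t[D_sM_s]\,ds\\
&\le K|\kappa|M_t\max_{t\le s\le t+\varepsilon}|\lambda_1(t,s)w(s)-w(t)| .
\end{aligned}
$$
The maximum is deterministic and tends to zero. ∎

## 4. Proof of Theorem 1

### 4.1 Preliminaries

Let $\mu$ be Lebesgue measure on $[0,T]$ plus a unit mass at $T$. Integrating $d(DX)$ gives the budget identity
$$\int D_tC_t\,\mu(dt)=\Gamma+G_T.\tag{4.1}$$
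Put $u(t,z)=U_1(z)/w(t)$ for $t<T$ and $u(T,z)=U_2(z)$. Then $\mathcal R=\mathbb E\int u(t,C_t)\,d\mu$.

For $y\ge0$, let
$$v(t,y)=\sup_z\,(u(t,z)-zy)\ \ge\ u(t,0)>0 .$$
This function is convex, lower semicontinuous and superlinear in $y$. For $y>0$ the supremum is attained only at $i(t,y)=-v_y(t,y)$. Explicitly, $i(t,y)=I_1(w(t)y)$ for $t<T$ and $i(T,y)=I_2(y)$. Set $i(t,0)=+\infty$.

By (AE), the continuous function $|z|U_i'(z)/(U_i(z)-zU_i'(z))$ is bounded near $\pm\infty$, and hence on $\mathbb R$. So there is $k>0$ such that
$$y|i(t,y)|\le k\,v(t,y)\quad(y>0),\qquad v(t,ay)\le(a^k+a^{-k})\,v(t,y)\quad(a>0,\ y\ge0).\tag{4.2}$$
The second inequality follows by integrating $|\partial_y\log v|\le k/y$.

The definition of $v$ also gives
$$yz^-\le v(t,y)+|u(t,z)|,\qquad m|\Gamma|\le\tfrac12v(T,D_Tm)+\Psi\quad(m\ge0),\tag{4.3}$$
where $\Psi=\frac12|U_2(-2B_T|\Gamma|)|$. By (E), $\Psi$ is integrable.

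For a nonnegative martingale $M$ and a nonnegative progressive $f$, Tonelli's theorem gives
$$\mathbb E\Big[M_T\int f\,d\mu\Big]=\mathbb E\int Mf\,d\mu .\tag{4.4}$$

Let $\mathcal M$ be the convex cone of nonnegative martingales $M$ for which $MS$ is a local martingale. Define
$$J(M)=\mathbb E\Big[\int v(t,D_tM_t)\,d\mu+M_T\Gamma\Big].$$
By (4.3), the variable in brackets lies between $\frac12\int v\,d\mu-\Psi$ and $\frac32\int v\,d\mu+\Psi$. So $J$ is well defined, and it is finite exactly on
$$\mathcal M_f=\Big\{M\in\mathcal M:\ \mathbb E\int v(t,D_tM_t)\,d\mu<\infty\Big\}.$$
By convexity and (4.2), $\mathcal M_f$ is closed under sums and positive multiples. Let $\mathcal M_f^+$ be the set of its strictly positive elements. Since $\theta$ is bounded, (4.2) gives $M^0\in\mathcal M_f^+$.

**Lemma 7 (pasting).** *For $M\in\mathcal M_f^+$ and a stopping time $\tau\le T$, put $M^{[\tau]}_t=M_{t\wedge\tau}M_t^0/M^0_{t\wedge\tau}$. Then $M^{[\tau]}\in\mathcal M_f^+$, and*
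$$\mathbb E\int_{(\tau,T]}v(t,D_tM_t^{[\tau]})\,d\mu\le K\,\mathbb E\int_{(\tau,T]}v(t,D_tM_t)\,d\mu$$
*with $K$ independent of $\tau$.*

*Proof.* The positive local martingale $M^{[\tau]}$ has $\nu^{\mathcal H}=-\theta$, and $\mathbb EM_T^{[\tau]}=\mathbb EM_\tau=M_0$. So it belongs to $\mathcal M$.

On $\{\tau<t\}$ we have $\mathbb E_\tau[(M_t^0/M_\tau^0)^{\pm k}]\le K$. On this event, (4.2), Jensen's inequality and the bounds on $D$ give
$$\mathbb E_\tau v(t,D_tM_t^{[\tau]})\le Kv(t,M_\tau)\le K\,\mathbb E_\tau v(t,M_t)\le K\,\mathbb E_\tau v(t,D_tM_t).$$
Take expectations and integrate in $t$. ∎

**Lemma 8 (weak duality).** *Let $(c,\pi)\in\mathcal A$ and $M\in\mathcal M_f^+$. Then $MG$ is a supermartingale, and*
$$\mathcal R(c,\pi)\le J(M)+\mathbb E[M_TG_T]\le J(M).\tag{4.5}$$
*The first inequality is an equality if and only if $C_t=i(t,D_tM_t)$ holds $\mu\otimes\mathbb P$-a.e.*

*Proof.* Put $\Theta=|\Gamma|+\int DC^-d\mu$. By (4.1), $G_T\ge-\Theta$. By (4.3) and (4.4), $\mathbb E[M'_T\Theta]<\infty$ for every $M'\in\mathcal M_f$.

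For $n>M_0$, let $\tau_n=T\wedge\inf\{t:M_t\ge nM_t^0\}$ and $M^n=M^{[\tau_n]}$. Almost surely, $\tau_n=T$ for all large $n$. Since $M^n\le nM^0$, admissibility gives
$$M_t^nG_t\ge-n\,\mathbb E_t[M_T^0G_T^-].$$
So $M^nG$ is a supermartingale, and
$$M_t^nG_t\ge-\mathbb E_t[M_T^n\Theta].\tag{4.6}$$

By (4.4), (4.3) and Lemma 7,
$$
\begin{aligned}
\mathbb E[(M_T^n-M_T)\Theta]&\le\mathbb E[M_T^n|\Gamma|\mathbf 1_{\{\tau_n<T\}}]+\mathbb E\int_{(\tau_n,T]}DM^nC^-d\mu\\
&\le\mathbb E\Big[\mathbf 1_{\{\tau_n<T\}}\Big(\Psi+\int\big(|u(t,C_t)|+Kv(t,D_tM_t)\big)d\mu\Big)\Big]\longrightarrow0 .
\end{aligned}
$$
Since $M_T^n\Theta\to M_T\Theta$ a.s., the lemmas of Fatou and Scheffé give convergence in $L^1$. Letting $n\to\infty$ in (4.6) yields $M_tG_t\ge-\mathbb E_t[M_T\Theta]$. So $MG$ is a supermartingale.

In particular $M_TG_T\in L^1$. By (4.1) and (4.4), $DMC$ is then $\mu\otimes\mathbb P$-integrable, with
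$$\mathbb E\int DMC\,d\mu=\mathbb E[M_T(\Gamma+G_T)].$$
Integrating $u(t,C_t)\le v(t,D_tM_t)+D_tM_tC_t$ gives (4.5) and its equality case. ∎

### 4.2 Construction of a stationary pair

**Proposition 9.** *There is a stationary pair $(\hat c,\hat\pi)\in\Pi_*$ whose marginal martingale $\hat M$ lies in $\mathcal M_f^+$ and for which $\hat M\hat G$ is a martingale.*

*Proof.* **Step 1: a dual minimizer.** Identify martingales with their terminal values. Let $S^{(n)}$ be $S$ stopped when $|S|$ reaches $n$. A nonnegative martingale $M$ belongs to $\mathcal M$ if and only if every $MS^{(n)}$ is a martingale. So $\mathcal M$ is closed in $L^1$.

An $L^1$-convergent sequence of martingales has a subsequence that converges uniformly in $t$, a.s. By Fatou's lemma, $J$ is therefore lower semicontinuous on $\mathcal M$. Its sublevel sets are closed and convex. They are uniformly integrable, because $\mathbb Ev(T,D_TM_T)$ is bounded on each of them and $v(T,\cdot)$ is superlinear. Hence they are weakly compact, and $J$ attains its minimum at some $\hat M\in\mathcal M_f$. Put $\hat C_t=i(t,D_t\hat M_t)$.

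**Step 2: first-order conditions.** Let $M\in\mathcal M_f^+$. As $\varepsilon\downarrow0$, the integrable functions
$$\varepsilon^{-1}\big[v(t,D_t(\hat M_t+\varepsilon M_t))-v(t,D_t\hat M_t)\big]$$
decrease to $-D_tM_t\hat C_t$. By minimality, their integrals are at least $-\mathbb E[M_T\Gamma]$. Monotone convergence shows that $DM\hat C$ is integrable and
$$\mathbb E\int DM\hat C\,d\mu\le\mathbb E[M_T\Gamma].$$
Taking $M=M^0$ gives $\hat C_T<\infty$ a.s. Hence $\hat M_T>0$ and $\hat M\in\mathcal M_f^+$.

By (4.2), we may differentiate $a\mapsto J(a\hat M)$ under the integral at its minimum $a=1$. This gives equality above for $M=\hat M$. Put $F=\int D\hat C\,d\mu-\Gamma$. Using (4.4), we have shown that
$$M_TF\in L^1\ \text{ and }\ \mathbb E[M_TF]\le0=\mathbb E[\hat M_TF]\qquad\text{for all }M\in\mathcal M_f^+.\tag{4.7}$$

**Step 3: $F$ is replicable.** Write $d\hat M=\hat M\hat\nu\cdot dW$. Let $d\hat{\mathbb Q}=(\hat M_T/\hat M_0)\,d\mathbb P$, with expectation $\hat{\mathbb E}$. The $\hat{\mathbb Q}$-Brownian motion $\hat W=W-\int\hat\nu\,dt$ has $\hat W^{\mathcal H}=S$. The predictable representation property is preserved under equivalent changes of measure. Hence
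$$\hat G_t:=\hat{\mathbb E}_t[F]=\int_0^t\phi\cdot d\hat W$$
for some predictable $\phi$.

Let $L=\int\phi^{\mathcal O}\cdot d\hat W$. Let $\sigma_n$ be the first time that $|\hat G|+|L|+\langle L\rangle$ reaches $n$, or $T$ if this does not happen. The stopped process $L^{\sigma_n}$ is a bounded $\hat{\mathbb Q}$-martingale orthogonal to $S$. By (4.2), both processes $\hat M(1\pm L^{\sigma_n}/(2n))$ therefore lie in $\mathcal M_f^+$. Then (4.7) gives
$$0=\hat{\mathbb E}[L_{\sigma_n}F]=\hat{\mathbb E}[L_{\sigma_n}\hat G_{\sigma_n}]=\hat{\mathbb E}\int_0^{\sigma_n}|\phi_t^{\mathcal O}|^2dt .$$
So $\phi^{\mathcal O}=0$.

Define $\hat\pi=B\phi$ and $\hat c=I_1(wD\hat M)$. This pair has gains $\hat G$, and (4.1) gives $\hat X_T+\xi=\hat C_T$. By (4.2), $|u(t,\hat C_t)|\le(1+k)v(t,D_t\hat M_t)$, so the pair lies in $\Pi_0$. It is stationary with marginal martingale $\hat M$. It is regular by Lemma 6, and transversal because $\hat M\hat G$ is a martingale.

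**Step 4: admissibility.** Let $\sigma\le T$ be a stopping time and $A\in\mathcal F_\sigma$. Put $\tau=\sigma$ on $A$ and $\tau=T$ elsewhere. Lemma 7 and (4.7) give
$$0\ge\mathbb E[(\hat M_T^{[\tau]}-\hat M_T)F]=\mathbb E\big[\mathbf 1_A\hat M_\sigma(\mathbb E^0_\sigma F-\hat{\mathbb E}_\sigma F)\big].$$
Since $A$ is arbitrary,
$$\hat G_\sigma=\hat{\mathbb E}_\sigma F\ge\mathbb E_\sigma^0F.\tag{4.8}$$
Thus $M^0_t\hat G_t\ge\mathbb E_t[M_T^0F]$, and $M^0\hat G$ is a supermartingale. ∎

### 4.3 Conclusion of the proof

*The pair of Proposition 9 is the unique maximizer.* By Lemma 8,
$$\mathcal R(\hat c,\hat\pi)=J(\hat M)=\max_{\mathcal A}\mathcal R .$$
For any maximizer, both inequalities in (4.5) with $M=\hat M$ are equalities. Hence $C=\hat C$, so $G_T=F$, and the supermartingale $\hat MG$ is a martingale. Thus $G=\hat G$ and $\pi=\hat\pi$.

*It is the only stationary pair in $\Pi_*$.* Let $(c,\pi)\in\Pi_*$ be stationary, with marginal martingale $M$. Along a localizing sequence for $MG$, the positive and negative parts have equal expectations. Transversality and Fatou's lemma therefore give
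$$M_TG_T\in L^1,\qquad\mathbb E[M_TG_T]\ge0 .$$

We check that $M\in\mathcal M_f^+$. Stationarity gives
$$0<v(t,D_tM_t)=u(t,C_t)-D_tM_tC_t\qquad\mu\otimes\mathbb P\text{-a.e.}\tag{4.9}$$
So $DMC^+\le|u(\cdot,C)|$, and $M_T\int DC^+d\mu\in L^1$ by (4.4). By (4.1), (4.3) and (4.9),
$$M_T\int DC^-d\mu\le M_T\int DC^+d\mu+|M_TG_T|+\Psi+\tfrac12|U_2(C_T)|+\tfrac12M_TD_TC_T^- .$$
The last term is at most half of the left side, which is a.s. finite. Hence the left side is integrable. Now (4.4) and (4.9) give $M\in\mathcal M_f^+$.

Lemma 8 then yields
$$\mathcal R(c,\pi)=J(M)+\mathbb E[M_TG_T]\ge J(M)\ge\max_{\mathcal A}\mathcal R .$$
So $(c,\pi)=(\hat c,\hat\pi)$.

Together with Lemmas 5 and 6, this proves parts 1–3.

For part 4, take an equilibrium in $\Pi_{\rm H}$. By [H, Theorem 3.1], stated in §1.2, it comes from a solution of (F) with $\sup_tU_2'(P_t)\in L^p$. The local martingale $BU_2'(P)$ is then a martingale. By (2.1) the solution is proper, so part 1 applies. ∎

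## 5. Proof of Theorem 2

Without an $L^p$ bound on the marginal martingale, Hölder's inequality no longer controls the second-order term of $\Delta^\varepsilon_t$. We localize instead. The point is that only a set of times $t$ of measure $\varepsilon$ is affected by the stopping.

**Lemma 10.** *Under a probability $\mathbb Q\sim\mathbb P$, let $L_t=\int_0^tb_s\,ds+\int_0^t\sigma_s\,d\beta_s$. Here $\beta$ is a real Brownian motion and $\int_0^T(|b_s|+\sigma_s^2)ds<\infty$ a.s. Set $b=\sigma=0$ after $T$. Let $f\in C^2(\mathbb R)$ satisfy $f(0)=0$ and*
$$\mathbb E^{\mathbb Q}\sup_{s,t}|f(L_s-L_t)|<\infty .$$
*Then, for jointly measurable versions of the conditional expectations,*
$$\varepsilon^{-1}\mathbb E_t^{\mathbb Q}f(L_{t+\varepsilon}-L_t)\longrightarrow g_t:=f'(0)b_t+\tfrac12f''(0)\sigma_t^2$$
*in $dt\otimes\mathbb Q$-measure on $[0,T]\times\Omega$ as $\varepsilon\downarrow0$.*

*Proof.* Suppose first that $|L|$ and $\int_0^T(|b|+\sigma^2)ds$ are bounded by a constant. By Itô's formula the left side equals $\mathbb E^{\mathbb Q}_t[g_t^\varepsilon]$, where
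$$g_t^\varepsilon=\frac1\varepsilon\int_t^{t+\varepsilon}\Big(f'(L_s-L_t)b_s+\tfrac12f''(L_s-L_t)\sigma_s^2\Big)ds .$$
Pathwise, $g^\varepsilon\to g$ in $L^1(0,T)$, by uniform continuity of $L$ and continuity of translations in $L^1$. The $L^1(0,T)$ norms are bounded by a constant. So $g^\varepsilon\to g$ in $L^1(dt\otimes\mathbb Q)$. Since $g$ is adapted, the conditional expectations converge to $g$ in the same space.

In general, let $\tau$ be the first time that $|L_t|+\int_0^t(|b|+\sigma^2)ds$ reaches $n$, or $T$ if this does not happen. Put
$$\omega_\varepsilon=\sup_{|s-t|\le\varepsilon}|f(L_s-L_t)| .$$
For $t<\tau$, the increments of $L$ and $L^\tau$ over $[t,t+\varepsilon]$ agree unless $t>\tau-\varepsilon$. Therefore
$$\mathbb E^{\mathbb Q}\int_0^\tau\frac{|f(L_{t+\varepsilon}-L_t)-f(L^\tau_{t+\varepsilon}-L^\tau_t)|}\varepsilon\,dt\le2\,\mathbb E^{\mathbb Q}\omega_\varepsilon .$$
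The right side tends to zero by dominated convergence.

Since $\{t<\tau\}\in\mathcal F_t$, the bounded case applied to $L^\tau$ now gives $L^1$ convergence on $\{t<\tau\}$. Finally, $\mathbb Q(\tau<T)\to0$ as $n\to\infty$. ∎

*Proof of Theorem 2.* Let $\gamma_i\le a$. Then $U_i'(z+h)\le e^{a|h|}U_i'(z)$, and Taylor's formula gives
$$U_i'(z)\Big(h-\frac a2h^2e^{a|h|}\Big)\le U_i(z+h)-U_i(z)\le U_i'(z)h.\tag{5.1}$$
For $z\le0$ we have $U_i'(z)-U_i'(0)\le a(U_i(0)-U_i(z))$. So $U_i'\le K(1+|U_i|)$ on $\mathbb R$, and $U_1'(c)\in L^1(dt\otimes\mathbb P)$ for every pair in $\Pi_0$. Also, $N_t=D_tS_t+\int_0^tr_sD_sS_s\,ds$, so
$$\sup|N|\le K(1+\sup|W^{\mathcal H}|).\tag{5.2}$$

A stationary pair is a regular equilibrium by Lemma 6. Its perturbations lie in $\Pi_0$ by (5.1) and (5.2), because $\sup|W^{\mathcal H}|$ has all exponential moments under $\mathbb Q$.

Conversely, let $(c,\pi)$ be a regular equilibrium. Write its marginal martingale as $dM=M\nu\cdot dW$, and put $d\mathbb Q=(M_T/M_0)\,d\mathbb P$.

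*The investment condition.* Fix $j\le d_1$. Take $\kappa=0$, and let $\eta$ be a constant $h$ times the $j$-th unit vector. By (5.1),
$$\Delta_t^\varepsilon\ge w(t)M_t\,\varepsilon^{-1}\mathbb E_t^{\mathbb Q}f_h(N^j_{t+\varepsilon}-N_t^j),\qquad f_h(z)=hz-Kh^2z^2\cosh(Khz),$$
with $K$ independent of $h$.

By regularity and (5.2), $f_h$ satisfies the hypothesis of Lemma 10 for $L=N^j$ when $|h|$ is small. Under $\mathbb Q$, the process $N^j$ has drift $D(\theta^j+\nu^j)$ and volatility $D$. Choose a deterministic sequence $\varepsilon_n\downarrow0$ along which the convergence in Lemma 10 holds a.e. The equilibrium property and Fubini's theorem give
$$hD_t(\theta_t^j+\nu_t^j)-Kh^2D_t^2\le0\qquad dt\otimes\mathbb P\text{-a.e.}$$
Take $h=\pm1/m$, multiply by $m$, and let $m\to\infty$. This gives $\nu^j=-\theta^j$. So $MS$ is a local martingale.

*The consumption condition.* Take $\eta=0$ and a constant $\kappa=h$. Then $|\zeta|\le K|h|\varepsilon$. Put $g_s=U_1(c_s+h)-U_1(c_s)$, which is $dt\otimes\mathbb P$-integrable by (5.1). Again by (5.1), with a constant $K_h$ depending on $h$,
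$$\Delta_t^\varepsilon\ge\mathbb E_t\Big[\frac1\varepsilon\int_t^{t+\varepsilon}\big(\lambda_1(t,s)g_s-hw(t)D_sM_s\big)ds\Big]-K_h\varepsilon M_t .$$
Set the right side equal to zero for $t>T-\varepsilon$. By uniform continuity of $\lambda_1$ and continuity of translations, it converges in $L^1(dt\otimes\mathbb P)$ to $g_t-hw(t)D_tM_t$. Passing to an a.e. convergent sequence, we get
$$U_1(c_t+h)-U_1(c_t)\le hw(t)D_tM_t\qquad\text{a.e.}$$
Taking $h=\pm1/m$ and letting $m\to\infty$ gives $U_1'(c)=wDM$.

Thus the pair is stationary, which proves part 1. Part 2 follows from Theorem 1 and Lemma 5. ∎

## 6. Proof of Theorem 3

We use the following facts from [Kaz, Chapters 2 and 3]. Let $L$ be a continuous local martingale under $\mathbb Q$ that is BMO, meaning that $\mathbb E^{\mathbb Q}_\sigma[\langle L\rangle_T-\langle L\rangle_\sigma]\le K$ for all stopping times $\sigma$. Then:

* $\langle L\rangle_T$ has all moments;
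* $\mathcal E(L)$ is a martingale, and $\mathcal E(L)_T\in L^p(\mathbb Q)$ for some $p>1$;
* $L-\langle L\rangle$ is BMO under $\mathcal E(L)_T\,d\mathbb Q$.

Let $1/a\le\gamma_i\le a$. Conditions (AE) and (E) hold, so we may use the objects of Proposition 9. We have
$$1/a\le-y\,\partial_yi(t,y)\le a,\qquad|i(t,y)|\le K(1+|\log y|).\tag{6.1}$$

Fix a stopping time $\sigma\le T$ and put $R_t=\hat M_t/\hat M_{t\wedge\sigma}$. The constants below do not depend on $\sigma$. By (6.1) and the boundedness of $\log D$ and $\Gamma$, we can write $F=F_1-F_2+F_3$, where $|F_3|\le K$ and
$$F_1=\int D_t\,i(t,\hat M_{t\wedge\sigma})\,d\mu,\qquad F_2=\int D_tb_t\log R_t\,d\mu,\qquad 1/a\le b_t\le a .$$

The variables $i(t,\hat M_{t\wedge\sigma})$ are $\mathcal F_\sigma$-measurable and a.s. bounded in $t$. Each bond price process $\mathbb E^0_\cdot[D_t]$ is a bounded stochastic integral with respect to $S$, hence also a $\hat{\mathbb Q}$-martingale. So $\hat{\mathbb E}_\sigma D_t=\mathbb E^0_\sigma D_t$ for every $t$, and conditional Fubini gives $\hat{\mathbb E}_\sigma F_1=\mathbb E^0_\sigma F_1$. Therefore (4.8) implies
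$$\hat{\mathbb E}_\sigma F_2\le\mathbb E_\sigma^0F_2+K.\tag{6.2}$$

Since $\log^+y\le\sqrt y$ and $\mathbb E_\sigma R_t=1$, the Cauchy–Schwarz inequality gives $\mathbb E^0_\sigma\log^+R_t\le K$. Also,
$$\hat{\mathbb E}_\sigma\log^-R_t=\mathbb E_\sigma[R_t\log^-R_t]\le1 .$$
Because $\mu$ has an atom at $T$, (6.2) now gives $\hat{\mathbb E}_\sigma\log^+R_T\le K$.

For $t\ge\sigma$,
$$\log R_t=\int_\sigma^t\hat\nu\cdot d\hat W+\frac12\int_\sigma^t|\hat\nu|^2ds .$$
Let $\tau_n$ be the first time that $\int_\sigma^\cdot|\hat\nu|^2ds$ reaches $n$, or $T$ if this does not happen. Jensen's inequality gives
$$\tfrac12\hat{\mathbb E}_\sigma\int_\sigma^{\tau_n}|\hat\nu|^2ds=\mathbb E_\sigma[R_{\tau_n}\log R_{\tau_n}]\le\mathbb E_\sigma[R_T\log R_T]\le K .$$
Hence $L=-\int\hat\nu\cdot d\hat W$ is BMO under $\hat{\mathbb Q}$.

We have $\mathcal E(L)_T=d\mathbb P/d\hat{\mathbb Q}$ and $L-\langle L\rangle=-\int\hat\nu\cdot dW$. The quoted facts give some $p>1$ with
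$$d\mathbb P/d\hat{\mathbb Q}\in L^p(\hat{\mathbb Q}),\qquad\hat M_T\in L^p(\mathbb P).$$
By Doob's inequality, $\sup\hat M\in L^p(\mathbb P)$. So the pair lies in $\Pi_2^p$.

By Hölder's inequality, a variable has all moments under $\mathbb P$ if and only if it does under $\hat{\mathbb Q}$. The variable $\int_0^T|\hat\nu|^2ds$ has all moments. By BDG, so does $\sup|\log\hat M|$. By (6.1), so do $\sup|\hat C|$ and $F$. By the inequalities of Doob and BDG under $\hat{\mathbb Q}$, so does $\int_0^T|\hat\pi|^2dt$.

Thus the pair lies in every $\Pi_3^q$. Uniqueness follows from Theorem 2 and (2.1). ∎

## 7. Proof of Theorem 4

We first construct a heavy-tailed marginal martingale and a gains process on $[0,1]$. We then choose the interest rate on $(1,2]$ so that the budget identity holds.

**Constants.** For $\rho\in[0,\bar r]$, put $D_t^\rho=e^{-\rho(t-1)^+}$ and
$$\alpha(\rho)=\int_{[1,2]}D^\rho\,d\mu,\qquad\beta(\rho)=\int_{[0,2]}D^\rho\log(wD^\rho)\,d\mu .$$
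Both functions are continuous, and $2=\alpha(0)>\alpha(\bar r)>0$. Write $\alpha(0)=a+h$ and $\alpha(\bar r)=a-h$, so that $0<h<1<a<2$.

Put $\delta=h/32$. Choose $\ell$ so large that
$$\delta\ell\ge\log2,\qquad h\ell/4>\max|\beta| .$$
Set $\ell_n=\ell(1+\delta)^n$ and $t_n=1-2^{-n}$ for $n\ge0$.

**Two martingales.** Let $H_n=\{W^1_{t_{n+1}}>W^1_{t_n}\}$. Let $O_n$ be an event determined by $W^2_{t_{n+1}}-W^2_{t_n}$, with
$$\mathbb P(O_n)=\frac1{2e^{\delta\ell_n}-1}\in\big[\tfrac12e^{-\delta\ell_n},\,e^{-\delta\ell_n}\big].$$
Put $\Omega_n=\bigcap_{j<n}(H_j\cap O_j)$, with $\Omega_0=\Omega$. Since $\sum_{j<n}\delta\ell_j=\ell_n-\ell$,
$$4^{-n}\le e^{\ell_n-\ell}\,\mathbb P(\Omega_n)\le2^{-n}.\tag{7.1}$$

Start from $\Lambda_0=\ell$ and $M_0=e^\ell$. Inductively, on $\Omega_n$ we have $\Lambda_{t_n}=\ell_n$ and $M_{t_n}=e^{\ell_n}$. On that event set
$$\Lambda_{t_{n+1}}=\begin{cases}(1+\delta)\ell_n&\text{on }H_n,\\(1-\delta)\ell_n&\text{otherwise,}\end{cases}\qquad M_{t_{n+1}}=\begin{cases}e^{\ell_{n+1}}&\text{on }O_n,\\ e^{\ell_n}/2&\text{otherwise.}\end{cases}$$
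Both steps preserve the conditional mean. Interpolate on $[t_n,t_{n+1}]$ by conditional expectations. Outside $\Omega_n$, keep both processes constant on $[t_n,2]$.

The last index $m=\max\{n:\omega\in\Omega_n\}$ is a.s. finite. So $\Lambda-\ell$ is a stochastic integral with respect to $W^1$ on $[0,2]$, and $M-e^\ell$ is one with respect to $W^2$.

Both processes are true martingales. For $\Lambda$, we have $0<\Lambda\le\ell_{m+1}$, and this bound is integrable because $\mathbb P(m\ge n)\le2^{-n}$. For the positive local martingale $M$, (7.1) gives
$$\mathbb EM_2\ge\mathbb E[M_{t_n}\mathbf 1_{\Omega_n^c}]\ge e^\ell(1-2^{-n})\quad\text{for all }n .$$
On the other hand, for every $p>1$,
$$\mathbb EM_2^p\ge\mathbb EM_{t_n}^p\ge4^{-n}e^{\ell+(p-1)\ell_n}\longrightarrow\infty.\tag{7.2}$$

**The interest rate.** Put $L=\log M$. On $[t_n,t_{n+1}]$ we have $\ell-\log2\le L\le\ell_{n+1}$. Hence
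$$\int_0^1|L_t-\ell|\,dt\le\sum_{n\ge0}2^{-n-1}(\ell_{n+1}-\ell)=\frac{2\delta\ell}{1-\delta}\le4\delta\ell .$$
Both $L_1$ and $\Lambda_1$ are within $\delta\ell_m$ of $\ell_m$. In particular $L_1\ge\ell_m/2\ge\ell/2$. So the $\mathcal F_1$-measurable variable
$$\Xi=a\Lambda_1-\int_0^1(L_t-\ell)\,dt$$
satisfies
$$|\Xi-aL_1|\le8\delta\ell_m\le hL_1/2 .$$
Since $\max|\beta|<hL_1/2$, it follows that
$$\alpha(\bar r)L_1+\beta(\bar r)<\Xi<\alpha(0)L_1+\beta(0).$$
Let $\rho$ be the smallest solution in $[0,\bar r]$ of $\alpha(\rho)L_1+\beta(\rho)=\Xi$. It is $\mathcal F_1$-measurable. Define $r_t=\rho\,\mathbf 1_{(1,2]}(t)$, so that $D=D^\rho$.

**The equilibrium.** Let $x=-(a+1)\ell$ and $c=-\log(wDM)$. Choose $\pi$ so that $G=a(\ell-\Lambda)$. Then
$$-\int D\log(wDM)\,d\mu=-\beta(\rho)-\int_0^1L_t\,dt-\alpha(\rho)L_1=-a\Lambda_1-\ell=x+G_T .$$
Comparison with (4.1) gives $X_T=-\log(D_TM_T)$.

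Since $M$ is a martingale, the pair lies in $\Pi_0$ and has marginal martingale $M$. It is stationary because $M$ is orthogonal to $W^1$, and hence it is regular. It is admissible because $M^0=1$ and $G$ is a martingale. It is transversal because $G\le a\ell$.

By Lemma 5 and Theorems 1 and 2, this pair is $(\hat c,\hat\pi)$, the only equilibrium in $\Pi_*$. By (7.2), $U_2'(X_T)=D_TM_T$ lies in no $L^p$ with $p>1$. Since $\Pi_{\rm H}\subset\Pi_*$, there is no equilibrium in $\Pi_{\rm H}$. ∎

## 8. Why the conditions are needed

In the first two examples, let $d=d_1=1$, $r=\theta=0$, $x=e=\xi=0$, $\lambda_i\equiv1$ and $U_i'(z)=e^{-z}$. The unique equilibrium in $\Pi_*$ is then $(0,0)$.

**Admissibility and transversality.** For $g\ne0$, let $\tau$ be the first time that $\int_0^t(T-s)^{-1}dW_s$ hits $g$. Then $\tau<T$ a.s. Put
$$\pi_t=(T-t)^{-1}\mathbf 1_{\{t\le\tau\}},\qquad c\equiv g/(T+1).$$
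Then $X_T=c$ and $M$ is constant. So the pair is stationary, and it is a regular equilibrium lying in every $\Pi_2^p$.

If $g>0$, then $G\le g$ and the pair is transversal. If $g<0$, then $G\ge g$ and the pair is admissible. So uniqueness fails if either condition is dropped. In particular, (F) has a continuum of solutions satisfying the hypotheses of [H, Theorem 4.1].

**Regularity.** Enumerate the subintervals of $[0,T]$ with rational endpoints, and let $\chi_n$ be the standardized increment of $W$ over the $n$-th one. Let $f$ be the Cauchy density divided by the standard normal density. Put
$$M_t=y\,\mathbb E_t\Big[1+\sum_n2^{-n}f(\chi_n)\Big],\qquad C=-\log M,$$
and choose $y>0$ so that $\mathbb E\int C\,d\mu=0$.

The martingale $G_t=\mathbb E_t\int C\,d\mu$ is bounded above. So $C$ and $G$ define a nonzero pair in $\Pi_0$ that is admissible and transversal. On $\{\eta=0\}$, concavity gives $\Delta_t^\varepsilon\le0$. On $\{\eta\ne0\}$,
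$$\mathbb E_t\big[M_Te^{-\eta(W_{t+\varepsilon}-W_t)}\big]=\infty,$$
because $(t,t+\varepsilon)$ contains a rational interval and the Cauchy law has no exponential moments. There $\Delta_t^\varepsilon=-\infty$. So this pair is a second, degenerate equilibrium.

**A growth condition.** Let $d=d_1=1$, $r=0$ and $\theta=1$. Let $U_1$ be exponential, and define $U_2$ by $I_2(y)=e^{1/y}-\log y$. Then $\gamma_2\le1$.

A stationary pair would have $M=M_0M^0$, and concavity would give
$$U_2(C_T)\ge U_2(0)+M_TI_2(M_T).$$
Since $M_T$ is lognormal, the right side has expectation $+\infty$. This contradicts membership in $\Pi_0$. So (F) has no proper solution and, by Theorem 2, there is no regular equilibrium.
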